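\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
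\newcommand{\rd}{\mathrm{d}}
\newcommand{\ro}{\mathrm{o}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Tr}{\mathrm{Tr}_{\C^4}}

\begin{document}

\title[Relaxation to the Dirac vacuum]
{Relaxation to the vacuum for large solutions of Dirac's mean-field evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of the equation proposed by Dirac in 1934 for electrons coupled to the Dirac sea by the Coulomb force, that is, the reduced Bogoliubov-Dirac-Fock equation, with a smooth ultraviolet cut-off $\Lambda$. For every coupling constant $\alpha<\pi$ and every $\Lambda$, we prove that all solutions of finite energy relax locally to the free vacuum, in time average and at an algebraic rate. No smallness, decay or symmetry is assumed. In the presence of nuclei, the energy that remains near them is bounded on average, independently of the initial state. For spherically symmetric states of any size, under an explicit bound on $\alpha\log\Lambda$, we prove a Morawetz estimate and show that the densities and the electric field tend to zero uniformly in space as $t\to\pm\infty$.
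\end{abstract}


\maketitle

\section{Introduction}\label{s1}

A free relativistic electron is governed by the \emph{Dirac operator}
$$D^0=-i\alp\cdot\nabla+\beta$$
on $L^2(\R^3,\C^4)$, see \cite{Th}. Half of the spectrum of $D^0$ is negative, and in Dirac's picture the vacuum is the state in which this half is fully occupied. Its density matrix is the infinite rank projector $P^0=\mathbf 1_{(-\infty,0)}(D^0)$. In the mean-field approximation, any other state of the electrons, the positrons and the sea is again an orthogonal projector $P$, and only the difference $Q=P-P^0$ is observable.

Dirac \cite{D1,D2} proposed to let $P$ evolve in the Coulomb field that it creates:
\begin{equation}\label{eq:intro}
i\frac{d}{dt}P=[D^0+V_Q,P],\qquad V_Q=\alpha(\rho_Q-n)\ast\frac1{|\cdot|}.
\end{equation}
Here $\rho_Q(x)=\Tr Q(x,x)$ is the charge density, $n$ is a fixed density of nuclei and $\alpha$ is the coupling constant. An ultraviolet cut-off is needed to give a meaning to $\rho_Q$. Equation \eqref{eq:intro} is also the Bogoliubov-Dirac-Fock (BDF) equation of Chaix and Iracane \cite{CI} without its exchange term, and is then called the \emph{reduced} BDF equation.

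The ground states of this model were constructed in \cite{HLS1,HLS2,GLS}. For the dynamics, Hainzl, Lewin and Sparber \cite{HLSp} proved the existence of global solutions with conserved charge and energy, for a sharp cut-off and with or without the exchange term. Their theorem has been extended to moving nuclei \cite{Mor} and to graphene \cite{BM}. These results show that a solution stays bounded, but they do not say where it goes. In particular they leave open the most basic dynamical question about the Dirac sea: \emph{does the vacuum come back to rest after it has been disturbed?}

We answer this question for disturbances of arbitrary size. If $n=0$ and $\alpha<\pi$, then for every solution of finite energy the energy contained in any ball tends to zero in time average. If nuclei are present, the time average is eventually below a bound that does not depend on the initial state. For spherically symmetric states and $n=0$, under an explicit bound on $\alpha\log\Lambda$, the convergence holds without averaging and uniformly in space.

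Several features of \eqref{eq:intro} stand against such a result. Pairs are created and annihilated, so that the number of particles is not conserved. The density $\rho_Q$ has no sign, and opposite charges attract. Finally, the commutator of $D^0$ with the generator of dilations is not positive. The last point is a true obstruction. If the sea is omitted, the equation $i\partial_t\psi=(D^0+\alpha|\psi|^2\ast|\cdot|^{-1})\psi$ has standing waves for every $\alpha>0$, although the interaction is repulsive \cite{Ab}; see also \cite{CS}. Our theorems show that filling the sea removes all such states. No decay should be expected if the exchange term is kept, since Sok \cite{So1,So2} constructed a self-bound electron and a positronium state in a BDF model with exchange.

To our knowledge, no decay result was available for \eqref{eq:intro}, even for small data. The closest one is due to Danesi, de Suzzoni and Morellini \cite{DSM}. They prove scattering for small perturbations of small equilibria of a massless Dirac equation, with a regular interaction in place of the Coulomb potential. The corresponding non-relativistic theory was initiated by Lewin and Sabin \cite{LS}. For large data, our bounds are modeled on those of Lenzmann and Lewin \cite{LL} for non-relativistic atoms, which are also time-averaged and independent of the initial state; see also \cite{Tao}. Virial identities for nonlinear Dirac equations without a sea were recently used in \cite{HMM}.

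We work with a smooth cut-off of the kind introduced by Gravejat, Lewin and S\'er\'e \cite{GLS}, and not with the sharp cut-off of \cite{HLSp}. The reason is that our argument is based on dilations, which do not preserve a ball in momentum space. The cut-off is finite but arbitrary, and the threshold $\alpha<\pi$ does not depend on it.

\medskip

Section \ref{s2} contains the definition of the model and the statements. The solutions are constructed in Section \ref{s3}. Section \ref{s4} is devoted to the virial inequality, from which the two decay theorems are deduced in Sections \ref{s5} and \ref{s6}.

\section{Definitions and main results}\label{s2}

We write $p=-i\nabla$ and $\jp p=\sqrt{1+|p|^2}$, and we denote by $\|\cdot\|_2$ the norm of the Hilbert-Schmidt class $\gS_2$. For a triple of operators, $\|X\|_2^2=\sum_k\|X_k\|_2^2$. Fix $\Lambda>0$ and a smooth, convex, non-decreasing function $\zeta$ on $[0,\infty)$ such that $\zeta(0)=0$ and $\zeta(t)=t^\kappa$ for large $t$, with $\kappa\geq3$. As in \cite{GLS}, we replace $D^0$ by
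$$D=\theta(p)D^0=\omega(p)S(p),\qquad \theta=1+\zeta\Big(\frac{|p|^2}{\Lambda^2}\Big),\quad \omega=\jp p\,\theta,\quad S=\frac{D^0}{\jp p}.$$
The vacuum $P^0=(1-S)/2$ is unchanged. If $\zeta$ vanishes near the origin, then $D=D^0$ at low momenta. The sharp cut-off is the formal limit $\kappa\to\infty$ of $\zeta(t)=t^\kappa$.

The function $\omega$ is an elliptic symbol of order $N=2\kappa+1\geq7$. We define $\Phi(p)>0$ by $\nabla\omega=\Phi^2p$. This is an elliptic symbol of order $N/2-1$. Since $\jp p$ and $\theta$ are convex and non-decreasing in $|p|$, we have
\begin{equation}\label{eq:omega}
\nabla^2\omega\geq c\jp p^{N-2},\qquad \Phi^2\geq\frac{\theta}{\jp p}\geq\frac1{\jp p}.
\end{equation}
The diagonal and off-diagonal parts of an operator $X$ with respect to $P^0$ are
$$X_\rd=\tfrac12(X+SXS),\qquad X_\ro=X-X_\rd=\tfrac12S[S,X].$$

The set of states of finite energy is
$$\cP=\big\{Q\ :\ P^0+Q\text{ is an orthogonal projector and }\omega^{1/2}Q\in\gS_2\big\},$$
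with the distance $\|\omega^{1/2}(Q-Q')\|_2$. As observed in \cite{BBHS,HLS1}, the relation $P^2=P$ is equivalent to
\begin{equation}\label{eq:Q2}
Q^2=SQ_\rd .
\end{equation}
If $\jp p^2X\in\gS_2$, the density $\rho_X\in L^2(\R^3)$ is defined by $\int f\rho_X=\tr(fX)$ for all $f\in L^2(\R^3)$. Thus $\rho_Q$ is the charge density, whereas $\rho_{Q^2}\geq0$ is the density of electrons plus that of positrons. We shall see that $\rho_Q$ belongs to the Coulomb space $\cC=\dot H^{-1}(\R^3)$. The external density is a real function with
\begin{equation}\label{eq:n}
n\in L^2(\R^3),\qquad |x|\,n\in L^2(\R^3),
\end{equation}
so that $n\in\cC$ by Hardy's inequality. With $V_Q$ as in \eqref{eq:intro}, the energy is
$$\E(Q)=\|\omega^{1/2}Q\|_2^2+\frac1{8\pi\alpha}\int_{\R^3}|\nabla V_Q|^2.$$
By \eqref{eq:Q2}, this is the reduced BDF energy of \cite{GLS} plus the self-energy of the nuclei.

We consider the Cauchy problem
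\begin{equation}\label{eq:main}
i\frac d{dt}P(t)=[D+V_{Q(t)},P(t)],\qquad Q(t)=P(t)-P^0,\qquad Q(0)=Q_I.
\end{equation}
A solution is a continuous map into $\cP$ which satisfies
\begin{equation}\label{eq:Duh}
Q(t)=e^{-itD}Q_Ie^{itD}-i\int_0^te^{-i(t-s)D}\big[V_{Q(s)},P^0+Q(s)\big]e^{i(t-s)D}\,ds,
\end{equation}
the integral being taken in the strong sense. With the smooth cut-off, $[V_Q,P^0]$ is not Hilbert-Schmidt and the existence proof of \cite{HLSp} does not apply. We therefore need the following preliminary result.

\begin{theorem}\label{thm1}
Let $\alpha>0$ and let $n$ satisfy \eqref{eq:n}. For every $Q_I\in\cP$, the problem \eqref{eq:main} has a unique solution $Q\in C(\R,\cP)$, and $\E(Q(t))=\E(Q_I)$ for all $t$.
\end{theorem}

Let $\mathbf 1_r$ be the characteristic function of $\{|x|\leq r\}$. We measure what is left in this ball by
\begin{align*}
\E_r(Q)&=\|\mathbf 1_r\,\omega^{1/2}Q\|_2^2+\frac1{8\pi\alpha}\int_{|x|\leq r}|\nabla V_Q|^2,\\
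\cL_r(Q)&=\|\mathbf 1_r\,p\,\Phi Q\|_2^2+\frac1{8\pi\alpha}\int_{|x|\leq r}|\nabla V_Q|^2 .
\end{align*}
The first quantity is the local energy. The second plays the same role with the rest mass removed, since $|p|^2\Phi^2=p\cdot\nabla\omega$ is comparable to $\omega-1$. Our main result is the following.

\begin{theorem}\label{thm2}
Let $0<\alpha<\pi$ and $0<\delta<1-\sqrt{\alpha/\pi}$. There exist $\eps>0$ and $C$, depending only on $\alpha,\delta,\Lambda,\zeta$, such that for every $n$ as in \eqref{eq:n}, every $Q_I\in\cP$ and all $1\leq r\leq T$,
\begin{align}
\frac1T\int_0^T\cL_r(Q(t))\,dt&\leq\frac{8\pi\alpha}{\delta^2}\|xn\|_{L^2}^2+C\Big(\frac rT\Big)^{\eps}\big(\E(Q_I)+\|xn\|_{L^2}^2\big),\label{eq:thm2a}\\
\frac1T\int_0^T\E_r(Q(t))\,dt&\leq Cr^2\Big(\|xn\|_{L^2}^2+\Big(\frac rT\Big)^{\eps}\E(Q_I)\Big).\label{eq:thm2b}
\end{align}
In particular, if $n=0$, every solution of finite energy satisfies
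$$\lim_{T\to\infty}\frac1T\int_0^T\E_r(Q(t))\,dt=0\qquad\text{for all }r>0.$$
\end{theorem}

\begin{corollary}\label{cor}
Let $0<\alpha<\pi$ and $n=0$. The free vacuum is the only solution whose orbit is relatively compact in $\cP$. In particular, there is no other stationary, periodic or almost periodic solution.
\end{corollary}

\begin{remark}
The first term in \eqref{eq:thm2a} depends neither on the initial state nor on the cut-off, and it is the only one that survives when $T\to\infty$ with $r=o(T)$. For a uniformly charged ball it is of the order of the electrostatic self-energy of the ball. We do not claim that the threshold $\pi$ is optimal. It exceeds the value $4/\pi$ which appears in \cite{HLSp} for the model with exchange.
\end{remark}

We call $Q$ \emph{spherically symmetric} if it commutes with the usual action of $SU(2)$ on spinor fields, which is generated by the total angular momentum. All angular momenta may be present in such a state. We set
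$$L=\int_0^\infty\frac{dr}{\sqrt{1+r^2}\,\big(1+\zeta(r^2/\Lambda^2)\big)},$$
so that $L=\log\Lambda+O(1)$ for large $\Lambda$.

\begin{theorem}\label{thm3}
Let $n=0$ and $0<\alpha\,(2+\sqrt{6L})^2<\pi$. Let $Q_I\in\cP$ be spherically symmetric and put $V(t)=V_{Q(t)}$. Then
\begin{equation}\label{eq:Mor}
\int_\R\left(\int_{\R^3}\frac{|\nabla V(t,x)|^2}{\jp x}\,dx+\big\|\jp x^{-7/4}\omega^{1/2}Q(t)\big\|_2^2\right)dt\leq C\,\E(Q_I),
\end{equation}
where $C$ depends only on $\alpha,\Lambda,\zeta$. Moreover,
\begin{equation}\label{eq:conv}
\lim_{t\to\pm\infty}\Big(\|\rho_{Q(t)^2}\|_{L^\infty}+\|\rho_{Q(t)}\|_{L^\infty}+\|V(t)\|_{L^\infty}+\|\nabla V(t)\|_{L^\infty}\Big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
If $\zeta(t)=t^\kappa$ with $\kappa$ an integer, then $L\leq\operatorname{arsinh}\Lambda+1/(2\kappa)$. For $\alpha=1/137$, the assumption of Theorem \ref{thm3} therefore holds whenever $\Lambda\leq10^{25}$.
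\end{remark}

\begin{remark}
Without symmetry we do not know how to remove the time average, and Theorem \ref{thm2} does not exclude solitary waves moving with a non-zero velocity. In neither case do we prove asymptotic completeness, which would require a Coulomb modification of the free dynamics.
\end{remark}

The idea of the proof is best seen in a formal computation with $n=0$. Let $A=(x\cdot p+p\cdot x)/2$. Its off-diagonal part is the bounded Fourier multiplier
$$B(p)=\frac{\beta\,\alp\cdot p}{2i\jp p^2}.$$
If one keeps only the diagonal part $A_\rd=A-B$, one finds
\begin{equation}\label{eq:formal}
\frac d{dt}\tr(A_\rd Q)=\|p\Phi Q\|_2^2+\frac1{8\pi\alpha}\|\nabla V_Q\|_{L^2}^2-\tr\big(i[V_Q,B]Q\big).
\end{equation}
The first term is positive for electrons and positrons alike, by \eqref{eq:Q2}. The second is positive whatever the sign of $\rho_Q$. The last term couples the field to pairs, and the key estimate (Lemma \ref{lem:explicit}) is
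$$\big|\tr([V,B]Q)\big|\leq\frac1{\sqrt2\,\pi}\|\nabla V\|_{L^2}\|p\Phi Q\|_2 .$$
It is bilinear, so that the size of the data plays no role, and its constant does not depend on the cut-off. Hence the right-hand side of \eqref{eq:formal} is coercive when $\alpha<\pi$. The proofs consist in localizing this computation in space.

Localized virial identities go back to Morawetz \cite{Mo}. Writing the Coulomb term by means of the Maxwell stress tensor is classical for the Vlasov-Poisson system, see \cite{Pe}. Block-diagonal conjugate operators have been used in the Mourre theory of linear Dirac operators, see \cite{IM}.

\section{Proof of Theorem \ref{thm1}}\label{s3}

We first solve the equation at a lower regularity, in the real Banach spaces
$$\cX=\{Q=Q^*:\jp p^2Q\in\gS_2\},\qquad \cY=\{V\in L^6(\R^3,\R):\nabla V\in H^1\},$$
with the norms $\|\jp p^2Q\|_2$ and $\|\nabla V\|_{H^1}$. Convolution with $|\cdot|^{-1}$ maps $\cC\cap L^2$ to $\cY$. By Sobolev's inequality, a function of $\cY$ is a bounded multiplier on $L^2$ and on $H^2$. Hence
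\begin{equation}\label{eq:VQ}
\|i[V,Q]\|_\cX\leq C\|V\|_\cY\|Q\|_\cX .
\end{equation}
We shall also use the elementary bound
\begin{equation}\label{eq:S}
|S(p)-S(q)|\leq\frac{2|p-q|}{\max(\jp p,\jp q)} .
\end{equation}

\begin{lemma}\label{lem:rho}
For $Q\in\cX$, let $\Gamma(Q)=(SQ^2+Q^2S)/2$ and let $\varrho(Q)$ be the density of $Q_\ro+\Gamma(Q)$. Then $\varrho:\cX\to\cC\cap L^2$ is Lipschitz on bounded sets. If $P^0+Q$ is a projector, then $\varrho(Q)=\rho_Q$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty$ and $m(f)=\min(\|f\|_{L^2},\|\nabla f\|_{L^2})$. By \eqref{eq:S} and $\jp p^{-2}\in L^2$, we have $\|f_\ro\jp p^{-2}\|_2\leq Cm(f)$. Thus $|\tr(fQ_\ro)|=|\tr(f_\ro Q)|\leq Cm(f)\|Q\|_\cX$. Next, $f\jp p^{-2}$ has operator norm at most $Cm(f)$ by Sobolev's inequality, and $Q\mapsto\jp p^2\Gamma(Q)\jp p^2$ is a continuous quadratic map from $\cX$ to the trace class. This proves the first assertion. The second follows from \eqref{eq:Q2}.
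\end{proof}

The source term $[V,P^0]$ belongs to $\cX$ only after integration in time.

\begin{lemma}\label{lem:source}
If $I$ is a compact interval and $V\in C(I,\cY)$, then
$$\Big\|\jp p^2\int_Ie^{isD}[V(s),P^0]e^{-isD}\,ds\Big\|_2\leq C\|\nabla V\|_{L^2(I\times\R^3)} .$$
\end{lemma}

\begin{proof}
The operator is off-diagonal. Write the two momenta of its kernel as $\xi\pm k/2$, and put
\begin{gather*}
m=\jp k+|\xi|,\qquad \Omega_k(\xi)=\omega(k/2+\xi)+\omega(k/2-\xi),\\
g_k(\Omega)=\int_Ie^{is\Omega}\,\widehat V(s,k)\,ds .
\end{gather*}
By \eqref{eq:S}, the Fourier kernels of the two blocks are bounded by $C|k|m^{-1}|g_k(\pm\Omega_k(\xi))|$. The square of the left-hand side is thus at most
$$C\sum_\pm\int|k|^2\int m^2\,|g_k(\pm\Omega_k(\xi))|^2\,d\xi\,dk .$$
Write $\xi=re$ with $|e|=1$. By \eqref{eq:omega},
$$\partial_r\Omega_k(re)=\int_{-r}^re\cdot\nabla^2\omega(k/2+se)\,e\,ds\geq c\,r\,m^{N-2},$$
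because $\jp{k/2+se}\geq cm$ when $r/2\leq|s|\leq r$ and $s\,e\cdot k\geq0$. Therefore $m^2r^2\,dr\leq Cm^{5-N}d\Omega\leq C\,d\Omega$, and Plancherel's theorem in time ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: local solutions.} In \eqref{eq:Duh}, replace $\rho_Q$ by $\varrho(Q)$. By \eqref{eq:VQ} and the two lemmas, the right-hand side is a contraction on a ball of $C([-\tau,\tau],\cX)$, with $\tau>0$ depending only on $n$, the parameters and a bound on $\|Q_I\|_\cX$. The same estimates give uniqueness in $C([-\tau,\tau],\cX)$. Let $Q$ be the fixed point and $V\in C([-\tau,\tau],\cY)$ its potential. For this bounded potential, the linear equation for $P=P^0+Q$ has the unique solution $U(t)(P^0+Q_I)U(t)^*$, where $U(t)$ is the unitary propagator of $D+V(t)$. So $P(t)$ is a projector and $\varrho(Q)=\rho_Q$.

\emph{Step 2: an energy inequality.} Let $\Pi=\mathbf 1(|p|\leq\ell)$. We regularize the equation by taking for the density that of $\Pi(Q_\ro+\Gamma(Q))\Pi$, and by replacing the resulting potential $V_\ell$ by $W=\Pi V_\ell\Pi$. The estimates of Step 1 hold uniformly in $\ell$. They give solutions $Q_\ell$ on a common interval, and $P^0+Q_\ell$ is again a projector. Since $\Pi\to1$ strongly and $Q$ has a compact trajectory, the regularized contractions evaluated at $Q$ converge to $Q$. Hence $Q_\ell\to Q$ in $C([-\tau,\tau],\cX)$ and $V_\ell\to V$ in $C([-\tau,\tau],\cY)$.

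We claim that
$$\|\omega^{1/2}(1-\Pi)Q_\ell\|_2^2+\|\omega^{1/2}\Pi Q_\ell\|_2^2+\frac1{8\pi\alpha}\|\nabla V_\ell\|_{L^2}^2$$
is constant. The first term is constant by \eqref{eq:Q2}, because $(1-\Pi)Q_\ell(1-\Pi)$ evolves freely. For the other two we argue as in \cite{HLSp}. Let $\gS_1^{P^0}$ be the Banach space of all $X\in\gS_2$ with $X_\rd$ trace class, and put $\tr_{P^0}X=\tr X_\rd$. If $Y$ is bounded and $Y_\ro\in\gS_2$, then multiplication by $Y$ is bounded on this space and
$$\tr_{P^0}(YX)=\tr(Y_\rd X_\rd)+\tr(Y_\ro X_\ro)=\tr_{P^0}(XY).$$
By \eqref{eq:Q2}, $q=\Pi Q_\ell\Pi$ is continuous in $\gS_1^{P^0}$ and $\|\omega^{1/2}\Pi Q_\ell\|_2^2=\tr_{P^0}(Dq)$. Moreover,
$$i\dot q=[H,q]+[W,P^0],\qquad H=\Pi D+W,$$
with $H$ bounded and $H_\ro=W_\ro\in\gS_2$. So $q$ is $C^1$ in $\gS_1^{P^0}$. The derivative of the last two terms is
$$\tr_{P^0}(D\dot q)+\int V_\ell\,\rho_{\dot q}=\tr_{P^0}(H\dot q)=-i\tr_{P^0}[H,Hq]-i\tr\big(W_\ro[W_\ro,P^0]\big)=0 .$$
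This proves the claim. Letting $\ell\to\infty$, Fatou's lemma gives $\E(Q(t))\leq\E(Q_I)$.

\emph{Step 3: conclusion.} The energy controls $\|Q\|_\cX$, so the solution is global. By uniqueness, Step 2 may be iterated from any initial time and in both directions. Hence the energy is constant. Then $\omega^{1/2}Q(t)$ is weakly continuous in $\gS_2$ and has a continuous norm, so it is continuous.
\end{proof}

\section{The virial inequality}\label{s4}

In this section $Q\in\cP$, $V=V_Q$, and
$$\lambda(x)=\sqrt{R^2+|x|^2},\qquad R\geq1 .$$
Constants may depend on $\alpha,\Lambda,\zeta$. They never depend on $R$, $n$ or $Q$, nor on the exponents $s$ below, which stay in a bounded interval. We often use that $\lambda(x)\leq(1+|x-y|)\lambda(y)$.

\subsection{Weighted estimates}
Let $\Sigma^{s,m}$ be the class of matrix-valued symbols with
$$|\partial_x^\gamma\partial_p^{\gamma'}c(x,p)|\leq C_{\gamma\gamma'}\,\lambda(x)^{s-|\gamma|}\jp p^{m-|\gamma'|},$$
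uniformly in all the parameters on which $c$ depends. Let $\Psi^{s,m}$ be the corresponding class of operators. We write $\Sigma^s$ for the functions of $x$ alone in $\Sigma^{s,0}$. The metric $\lambda^{-2}dx^2+\jp p^{-2}dp^2$ is slowly varying and temperate, with constants independent of $R$. The following standard facts therefore hold uniformly in $R$; see \cite[Sections 18.5 and 18.6]{Ho} and \cite[Chapter VI, Section 4]{St}.
\begin{itemize}
\item $\Psi^{s,m}\Psi^{s',m'}\subset\Psi^{s+s',m+m'}$. The usual expansions of a product hold in the left and in the Weyl quantization, and each further term, as well as the remainder, gains a factor $\lambda^{-1}\jp p^{-1}$.
\item The operators of $\Psi^{0,0}$ are bounded.
\item The kernel of $G\in\Psi^{s,-1}$ satisfies, for every $k$,
\begin{equation}\label{eq:kernel}
|G(x,y)|\leq C_k\,\lambda(x)^s|x-y|^{-2}\jp{x-y}^{-k}.
\end{equation}
\end{itemize}

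For $s\geq0$ we set
$$\cN_s^2=\|\lambda^{-s/2}p\Phi Q\|_2^2+\|\lambda^{-s/2-1}\Phi Q\|_2^2,\qquad \cF_s^2=\int\lambda^{-s}|\nabla V|^2 .$$
Both are at most $C\E(Q)$, and replacing $s$ by $s+s'$ gains a factor $R^{-s'}$ in each of them. If $G\in\Psi^{-s/2,N/2-1}$, then $G\Phi^{-1}\lambda^{s/2}$ is bounded. Consequently,
\begin{equation}\label{eq:N}
\|Gp_kQ\|_2+\|G'Q\|_2\leq C\cN_s\quad\text{for }G\in\Psi^{-s/2,N/2-1},\ G'\in\Psi^{-s/2-1,N/2-1}.
\end{equation}
Using $p_kg=gp_k-i\partial_kg$ and $1=\jp p^{-2}(1+\sum p_k^2)$, we get in particular
\begin{equation}\label{eq:N2}
\big\||p|\,gQ\big\|_2\leq C\cN_s\quad\text{for }g\in\Sigma^{-s/2},\qquad \|\lambda^{-s/2-1}\omega^{1/2}Q\|_2\leq C\cN_s .
\end{equation}
For $\chi=\lambda^{-s/2}$ we need a more precise bound. We have
$$p_k\Phi\chi=\chi p_k\Phi-i(\partial_k\chi)\Phi+[\Phi,\chi]p_k-i[\Phi,\partial_k\chi],$$
and the last two terms are controlled by $\cN_{s+2}$ thanks to \eqref{eq:N}. Hence
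\begin{equation}\label{eq:star}
\big\||p|\Phi\chi Q\big\|_2\leq\|\chi p\Phi Q\|_2+\frac s2\|\chi\lambda^{-1}\Phi Q\|_2+\frac CR\,\cN_s .
\end{equation}

Since $V$ is not a symbol, its commutators are estimated through their kernels.

\begin{lemma}\label{lem:kernel}
Let $f\geq0$, let $\mu$ be a probability measure on $[0,1]$, and assume that
$$|Y(x,y)|\leq|z|^{-1}\jp z^{-2}\int_0^1f(y+tz)\,d\mu(t),\qquad z=x-y .$$
Then $\|Y\|_2+\|Y|p|^{-1}\|_2\leq C\|f\|_{L^2}$. In particular, for $G\in\Psi^{-s,-1}$,
\begin{equation}\label{eq:VG}
\big\|[V,G]\lambda^{s/2}\big\|_2\leq C\cF_s,\qquad\big|\tr([V,G]Q)\big|\leq C\cF_s\cN_s .
\end{equation}
\end{lemma}

\begin{proof}
Schwarz's inequality in $t$ gives
$$\iint\jp z^2|Y(x,y)|^2\,dx\,dy\leq\|f\|_{L^2}^2\int|z|^{-2}\jp z^{-2}dz .$$
For fixed $x$, Hardy's inequality in Fourier space reads $\||p|^{-1}u\|_{L^2}\leq2\||\cdot-x|\,u\|_{L^2}$. Applying it to $u=Y(x,\cdot)$ proves the first assertion.

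By \eqref{eq:kernel} and $V(x)-V(y)=\int_0^1z\cdot\nabla V(y+tz)\,dt$, the operator $Y=[V,G]\lambda^{s/2}$ satisfies the assumption with $f=C\lambda^{-s/2}|\nabla V|$. Finally, $[V,G]Q=(Y|p|^{-1})(|p|\lambda^{-s/2}Q)$, and we use \eqref{eq:N2}.
\end{proof}

\subsection{The pair term}
Put $f_0=\jp p^{-2}$ and $f_k=p_k\jp p^{-2}$ for $k=1,2,3$. A direct computation gives
$$\nu_j:=\frac1{2i}S\,\partial_jS=\frac1{2i}\Big(f_0\beta+\sum_{k\neq j}f_k\alpha_k\Big)\alpha_j,\qquad \sum_j\nu_jp_j=\frac\beta{2i}\sum_{k=1}^3f_k\alpha_k=B .$$
These are symbols of order $-1$. The next lemma is the source of all our explicit constants.

\begin{lemma}\label{lem:explicit}
For $W\in\dot H^1(\R^3)$ and $F\in L^2(\R^3)$,
\begin{align}
\big\|[W,B]\,|p|^{-1}\Phi^{-1}\big\|_2&\leq\frac1{\sqrt2\,\pi}\|\nabla W\|_{L^2},\label{eq:B}\\
\big\|[W,\nu_j]\,\Phi^{-1}\big\|_2&\leq\frac{\sqrt L}{\sqrt2\,\pi}\|\nabla W\|_{L^2},\label{eq:nu}\\
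\big\|\nu_jF\,|p|^{-1}\big\|_2&\leq C\|F\|_{L^2}.\label{eq:nuF}
\end{align}
\end{lemma}

\begin{proof}
Expanding the squares, one finds
$$\sum_{k=0}^3\big(f_k(p)-f_k(q)\big)^2=\frac{|p-q|^2}{\jp p^2\jp q^2}.$$
By the anticommutation relations of the Dirac matrices, this quantity bounds $\Tr|c(p)-c(q)|^2$ both for $c=B$ and for $c=\nu_j$. The Fourier kernel of $[W,c]$ is $(2\pi)^{-3/2}\widehat W(p-q)(c(q)-c(p))$. By \eqref{eq:omega}, the squares of the left-hand sides of \eqref{eq:B} and \eqref{eq:nu} are therefore at most $(2\pi)^{-3}\|\nabla W\|_{L^2}^2$ times
$$\sup_k\int\frac{dq}{\jp{q+k}^2\,|q|^2\jp q}\qquad\text{and}\qquad\sup_k\int\frac{dq}{\jp{q+k}^2\,\jp q\,\theta(q)},$$
respectively. By the Hardy-Littlewood rearrangement inequality, both suprema are attained at $k=0$. The first equals $4\pi\int_0^\infty\jp r^{-3}dr=4\pi$, and the second is at most $4\pi L$. In the same way, \eqref{eq:nuF} follows from $\int\jp q^{-2}|q|^{-2}dq<\infty$.
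\end{proof}

For a real symmetric $3\times3$ matrix $h\in\Sigma^{-s}$, $s\geq0$, we write $(hp)_j=\sum_kh_{jk}p_k$ and define
\begin{align}
\cR[h]&=\sum_j\tr\big(i[V,\nu_j(hp)_j]Q\big)\nonumber\\
&=\sum_j\tr\big(i[V,\nu_j](hp)_jQ\big)-\sum_j\tr\big(\nu_j(h\nabla V)_jQ\big).\label{eq:R}
\end{align}
In the first sum of \eqref{eq:R} we use \eqref{eq:VG} with $G=\nu_j\lambda^{-s}$, together with \eqref{eq:N}. In the second we use \eqref{eq:nuF} with $F=\lambda^{s/2}(h\nabla V)_j$, together with \eqref{eq:N2}. This gives
\begin{equation}\label{eq:Rcrude}
|\cR[h]|\leq C\cF_s\cN_s .
\end{equation}
If $h=gI$ is scalar, then $\sum_j\nu_jgp_j=Bg+i\sum_j\nu_j\partial_jg$, and \eqref{eq:VG} gives
\begin{equation}\label{eq:Rscalar}
\cR[gI]=\tr\big(i[V,B]\,gQ\big)+O(\cF_{s+1}\cN_{s+1}).
\end{equation}

\subsection{The kinetic term}
Let $0\leq s\leq1$ and let $a\in\Sigma^{2-s}$ be real. We set
$$A=\tfrac12(\nabla a\cdot p+p\cdot\nabla a),\qquad h=\nabla^2a,\qquad \cK_a=\tr\Big(Q\Phi\big(p\cdot hp-\tfrac14\Delta^2a\big)\Phi Q\Big).$$
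Traces of the form $\tr(QYQ)$ are understood in the sense of quadratic forms.

\begin{lemma}\label{lem:kin}
We have $\tr\big(Q\,i[\omega,A]\,Q\big)=\cK_a+O(\cN_{s+1}^2)$.
\end{lemma}

\begin{proof}
Let $Y=i[\omega,A]-\Phi(p\cdot hp-\frac14\Delta^2a)\Phi$. The Weyl symbol of $A$ is $\nabla a\cdot p$. Both $i[\omega,A]$ and $\sum_{j,k}(\Phi p_j)h_{jk}(p_k\Phi)$ have the Weyl symbol $\Phi^2\,p\cdot hp$ modulo $\Sigma^{-s-2,N-2}$. Indeed, the terms of even order cancel in the commutator, and the terms of first order cancel in the product because $h$ is symmetric. Hence $Y\in\Psi^{-s-2,N-2}$.

Let $y$ be the left symbol of $Y$. By Taylor's formula at $p=0$,
$$Y=y(x,0)+\sum_kY_kp_k,\qquad Y_k\in\Psi^{-s-2,N-3}.$$
The function $y(x,0)$ is obtained by applying $Y$ to the constant $1$. Since $A1=-\frac i2\Delta a$,
$$y(x,0)=\tfrac12\big(\omega(p)-\omega(0)\big)\Delta a+\tfrac14\Phi(0)\,\Phi(p)\Delta^2a .$$
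Now $\omega(p)-\omega(0)-\frac12\Phi(0)^2|p|^2$ vanishes to third order at $p=0$, and $\Phi(p)-\Phi(0)$ vanishes to first order. The two terms proportional to $\Phi(0)^2\Delta^2a$ cancel. What remains is a sum of Fourier multipliers applied to derivatives of $a$ of order five. Thus $y(x,0)\in\Sigma^{-s-3}$. The operators
$$\lambda^{(s+3)/2}\Phi^{-1}y(x,0)\Phi^{-1}\lambda^{(s+3)/2}\qquad\text{and}\qquad\lambda^{(s+3)/2}\Phi^{-1}Y_k\Phi^{-1}\lambda^{(s+1)/2}$$
are therefore bounded, which gives $|\tr(QYQ)|\leq C\cN_{s+1}^2$.
\end{proof}

\subsection{The integrated inequality}
With $a$ and $h$ as above, we define
\begin{equation}\label{eq:Va}
\cV_a=\cK_a+\frac1{8\pi\alpha}\int\big(\Delta a\,|\nabla V|^2-2\nabla V\cdot h\nabla V\big)-\int n\,\nabla a\cdot\nabla V-\cR[h].
\end{equation}

\begin{proposition}\label{prop}
Let $0\leq s\leq1$ and let $a\in\Sigma^{2-s}$ be real. Along any solution of \eqref{eq:main}, and for all $T\geq R$,
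$$\int_0^T\cV_a\,dt\leq C\int_0^T\big(\cN_{s+1}^2+\cF_{s+1}^2\big)\,dt+CT^{1-s}\big(\E(Q_I)+\|xn\|_{L^2}^2\big).$$
\end{proposition}

\begin{proof}
\emph{Step 1: $a$ has compact support.} Let $\Pi=\mathbf 1(|p|\leq\ell)$ and $X=\Pi A_\rd\Pi$. The operators $X$, $DX$ and $XD$ are trace class. Hence \eqref{eq:Duh} implies
$$\frac d{dt}\tr(XQ)=\tr\big(i[D,X]Q\big)+2\operatorname{Re}\tr(iVXQ)-i\tr\big(X[V,P^0]\big).$$
The last term vanishes, because $X$ is diagonal and $[V,P^0]$ is off-diagonal. Since $X$ commutes with $S$, we have $[D,X]=[\omega,X]S$. By \eqref{eq:Q2},
$$\tr(XQ)=\tr(\Pi A\Pi\,SQ^2),\qquad\tr\big(i[D,X]Q\big)=\tr\big(Q\Pi\,i[\omega,A]\,\Pi Q\big).$$
The operator $\omega^{-1/2}[\omega,A]\omega^{-1/2}$ is bounded, $A_\rd\jp p^{-3}$ is Hilbert-Schmidt, and $\jp p^3Q(t)$ is bounded in $\gS_2$. We may thus integrate in time and let $\ell\to\infty$. This shows that $M=\tr(ASQ^2)$ satisfies
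\begin{equation}\label{eq:dM}
\frac{dM}{dt}=\tr\big(Q\,i[\omega,A]\,Q\big)+2\operatorname{Re}\tr(iVA_\rd Q).
\end{equation}

By the symbolic calculus,
$$A_\ro=\tfrac12S[S,A]=\sum_j\nu_j(hp)_j+G,\qquad G\in\Psi^{-s-1,-1}.$$
Since $A_\rd=A-A_\ro$ and $i[V,A]=-\nabla a\cdot\nabla V$, we get
$$2\operatorname{Re}\tr(iVA_\rd Q)=-\int\rho_Q\,\nabla a\cdot\nabla V-\cR[h]-\tr\big(i[V,G]Q\big).$$
Indeed, for fixed $V$ this identity is clear when $Q$ is self-adjoint, of finite rank and has a smooth decaying kernel, and both sides are continuous for the norm $\|\jp p^3Q\|_2$. The last term is $O(\cF_{s+1}\cN_{s+1})$ by \eqref{eq:VG}. In the first term we insert $\rho_Q=n-\Delta V/(4\pi\alpha)$ and integrate by parts, which produces the two integrals in \eqref{eq:Va}. With Lemma \ref{lem:kin}, \eqref{eq:dM} becomes
\begin{equation}\label{eq:dM2}
\frac{dM}{dt}=\cV_a+O\big(\cN_{s+1}^2+\cF_{s+1}^2\big).
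\end{equation}
Moreover,
$$|M|\leq\|A\jp p^{-1}\|\,\|\jp pQ\|_2\|Q\|_2\leq C\big(\|\nabla a\|_{L^\infty}+\|\Delta a\|_{L^\infty}\big)\E(Q_I).$$

\emph{Step 2: general $a$.} Let $a_T=a\,\eta(\cdot/T)$, where $\eta\in C_c^\infty$ equals $1$ on the unit ball. Since $T\geq R$, we have $a_T\in\Sigma^{2-s}$ and $T^s(a-a_T)\in\Sigma^2$, uniformly in $T$. Integrating \eqref{eq:dM2} for $a_T$, and using $|M|\leq CT^{1-s}\E(Q_I)$, we obtain the desired inequality for $\cV_{a_T}$. On the support of $a-a_T$ we have $\lambda\leq2|x|$. Hence \eqref{eq:Va} and \eqref{eq:Rcrude} give
$$|\cV_a-\cV_{a_T}|=|\cV_{a-a_T}|\leq CT^{-s}\big(\cN_0^2+\cF_0^2+\|xn\|_{L^2}\cF_0\big).$$
Since the energy is conserved, this ends the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s5}

Let $0<\eps\leq1/2$. We apply Proposition \ref{prop} with $s=\eps$ and
$$a=\frac{\lambda^{2-\eps}}{2-\eps},\qquad\chi=\lambda^{-\eps/2},\qquad\nabla a=\chi^2x,\qquad h=\chi^2\Big(I-\eps\frac{x\otimes x}{\lambda^2}\Big).$$
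The constants are independent of $\eps$ until its value is fixed. We put
$$\cK=\|\chi p\Phi Q\|_2^2,\qquad\cU=\frac{\cF_\eps^2}{8\pi\alpha}.$$

\begin{lemma}\label{lem:coer}
We have
$$\cV_a\geq\Big(1-\sqrt{\frac\alpha\pi}-C\eps-\frac CR\Big)(\cK+\cU)-R^{-\eps/2}\|xn\|_{L^2}\sqrt{8\pi\alpha\,\cU},$$
and $\cN_\eps^2\leq17\cK$.
\end{lemma}

\begin{proof}
Since $|\nabla\chi|\leq\eps\chi/(2\lambda)$, Hardy's inequality gives, for $u\in\dot H^1$,
$$\|\chi u/\lambda\|_{L^2}\leq2\|\nabla(\chi u)\|_{L^2}\leq2\|\chi\nabla u\|_{L^2}+\eps\|\chi u/\lambda\|_{L^2}.$$
Thus $\|\chi u/\lambda\|_{L^2}\leq4\|\chi\nabla u\|_{L^2}$. We apply this to the columns of $\Phi Q$ and to $V$, and we use \eqref{eq:star}. This yields $\cN_\eps^2\leq17\cK$ and
\begin{equation}\label{eq:Hardy}
\begin{gathered}
\|\chi V/\lambda\|_{L^2}\leq4\cF_\eps,\qquad\|\nabla(\chi V)\|_{L^2}\leq(1+2\eps)\cF_\eps,\\
\big\||p|\Phi\chi Q\big\|_2\leq\Big(1+2\eps+\frac CR\Big)\sqrt\cK .
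\end{gathered}
\end{equation}

We now estimate the four terms of \eqref{eq:Va}. Since $h\geq(1-\eps)\chi^2$ and $|\Delta^2a|\leq C\eps\chi^2\lambda^{-2}$, we have $\cK_a\geq(1-C\eps)\cK$. Since $(\Delta a)I-2h\geq(1-\eps)\chi^2$, the second term is at least $(1-\eps)\cU$. The third is bounded in absolute value by $\|\chi xn\|_{L^2}\cF_\eps$, and $\chi\leq R^{-\eps/2}$. For the fourth, \eqref{eq:Rcrude} and \eqref{eq:Rscalar} give
$$\cR[h]=\tr\big(i[V,B]\chi^2Q\big)+O\big((\eps+R^{-1})(\cK+\cU)\big).$$
We write
$$[V,B]\chi=[\chi V,B]+V[B,\chi].$$
We have $|\chi(x)-\chi(y)|\leq C\eps|x-y|\jp{x-y}^2\chi(x)/\lambda(x)$. By \eqref{eq:kernel}, Lemma \ref{lem:kernel} therefore applies to $V[B,\chi]$, with $\mu$ the Dirac mass at $1$ and $f=C\eps\chi|V|/\lambda$. With \eqref{eq:N2} and \eqref{eq:Hardy}, we get
$$\big|\tr(V[B,\chi]\,\chi Q)\big|\leq C\eps\,\cF_\eps\cN_\eps\leq C\eps(\cK+\cU).$$
Finally, by \eqref{eq:B} and \eqref{eq:Hardy},
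\begin{align*}
\big|\tr([\chi V,B]\,\chi Q)\big|&\leq\frac1{\sqrt2\,\pi}\|\nabla(\chi V)\|_{L^2}\big\||p|\Phi\chi Q\big\|_2\\
&\leq\Big(1+C\eps+\frac CR\Big)\,2\sqrt{\frac\alpha\pi}\,\sqrt{\cU\cK}.
\end{align*}
The lemma follows from $2\sqrt{\cU\cK}\leq\cK+\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $\delta'$ with $\delta<\delta'<1-\sqrt{\alpha/\pi}$ and put $\cW=R^\eps(\cK+\cU)$. The error term in Proposition \ref{prop} satisfies $\cN_{\eps+1}^2+\cF_{\eps+1}^2\leq CR^{-1}(\cK+\cU)$. By Lemma \ref{lem:coer}, we can fix $\eps$ small and $R_0$ large such that $2^{\eps/2}\delta^2\leq\delta'^2$ and, for all $R\geq R_0$,
\begin{align*}
R^\eps\big(\cV_a-C(\cN_{\eps+1}^2+\cF_{\eps+1}^2)\big)&\geq\delta'\cW-\|xn\|_{L^2}\sqrt{8\pi\alpha\cW}\\
&\geq\frac{\delta'}2\cW-\frac{4\pi\alpha}{\delta'}\|xn\|_{L^2}^2 ,
\end{align*}
where $C$ is the constant of the proposition. For $T\geq R\geq R_0$ we deduce
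\begin{equation}\label{eq:W}
\frac1T\int_0^T\cW\,dt\leq\frac{8\pi\alpha}{\delta'^2}\|xn\|_{L^2}^2+C\Big(\frac RT\Big)^\eps\big(\E(Q_I)+\|xn\|_{L^2}^2\big).
\end{equation}
Take $R=\max(r,R_0)$. On $\{|x|\leq r\}$ we have $\lambda\leq\sqrt2R$. Hence $\cL_r\leq2^{\eps/2}\cW$ and, by \eqref{eq:N2}, $\E_r\leq CR^2\cW$. So \eqref{eq:W} implies \eqref{eq:thm2a} and \eqref{eq:thm2b} when $T\geq R_0$. For $T<R_0$ both inequalities follow from $\cL_r+\E_r\leq C\E(Q_I)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The map $Q\mapsto(\omega^{1/2}Q,\nabla V_Q)$ is continuous from $\cP$ to $\gS_2\times L^2$. If the orbit is relatively compact, then $\E_r(Q(t))\to\E(Q_I)$ as $r\to\infty$, uniformly in $t$. Theorem \ref{thm2} gives $\E(Q_I)=0$, that is, $Q_I=0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s6}

By uniqueness, $Q(t)$ is spherically symmetric for all $t$. Hence $\rho_Q$, $\rho_{Q^2}$ and $V$ are radial. To obtain a bound which is uniform in $T$, we must take $s=1$ in Proposition \ref{prop}. The Hessian of $a$ is then far from scalar, and it is here that the symmetry is used. We choose
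$$a=\lambda-\sqrt{R\lambda}\in\Sigma^1,\qquad\sigma=\frac R\lambda\in(0,1],\qquad w=\frac{\sigma^{1/2}}\lambda .$$
Primes denote derivatives in $r=|x|$. Using $\Delta\lambda^b=b(b+1)\lambda^{b-2}-b(b-2)R^2\lambda^{b-4}$ for the last formula, one computes
\begin{gather*}
\frac{a'}r=\frac{1-\frac12\sigma^{1/2}}\lambda,\qquad a''=w\Big(\frac14+\sigma^{3/2}-\frac34\sigma^2\Big),\\
\frac{a'}r-a''=\frac{(1-\sigma^2)(1-\frac34\sigma^{1/2})}\lambda,\\
-\Delta^2a=\frac w{\lambda^2}\Big(\frac9{16}+\frac{21}8\sigma^2+15\sigma^{7/2}-\frac{231}{16}\sigma^4\Big).
\end{gather*}
The function $\sigma^{3/2}-\frac34\sigma^2$ increases from $0$ to $1/4$ on $[0,1]$, and $231/16<15$. Therefore
\begin{equation}\label{eq:a}
\frac w4\leq a''\leq\frac w2,\qquad\max\Big(a'',\frac1{2\lambda}\Big)\leq\frac{a'}r\leq\frac1\lambda,\qquad-\Delta^2a\geq\frac{9w}{16\lambda^2}.
\end{equation}
We split the Hessian as $h=a''I+h^\perp$. Both parts belong to $\Sigma^{-1}$, and
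\begin{equation}\label{eq:hperp}
h^\perp=\Big(\frac{a'}r-a''\Big)\Big(I-\frac{x\otimes x}{r^2}\Big),\qquad0\leq h^\perp\leq h\leq\frac1\lambda,\qquad h^\perp\nabla V=0 .
\end{equation}

\begin{lemma}\label{lem:rad}
Let $\cU=\cF_1^2/(16\pi\alpha)$. Then
$$\cV_a\geq\Big(1-\big(2+\sqrt{6L}\big)\sqrt{\frac\alpha\pi}-\frac CR\Big)(\cK_a+\cU),$$
and $R\,\cN_2^2\leq R^{1/2}\cN_{3/2}^2\leq8\cK_a$.
\end{lemma}

\begin{proof}
Let $X_1=\|w^{1/2}p\Phi Q\|_2$ and $X_2=\|w^{1/2}\lambda^{-1}\Phi Q\|_2$. By \eqref{eq:a},
$$\cK_a\geq\|h^{1/2}p\Phi Q\|_2^2+\tfrac9{64}X_2^2\geq\tfrac14X_1^2+\tfrac9{64}X_2^2 .$$
Since $w=R^{1/2}\lambda^{-3/2}$, this proves the second assertion. With \eqref{eq:star} for $s=3/2$, it also gives
\begin{equation}\label{eq:w}
\big\||p|\Phi w^{1/2}Q\big\|_2\leq X_1+\tfrac34X_2+\frac CR\sqrt{\cK_a}\leq\Big(2\sqrt2+\frac CR\Big)\sqrt{\cK_a}.
\end{equation}
As $V$ is radial, the second term of \eqref{eq:Va} is
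$$\frac1{8\pi\alpha}\int\Big(\frac{2a'}r-a''\Big)|\nabla V|^2\geq\cU .$$

It remains to bound $\cR[h]$. Terms of size $\cF_2\cN_2$ or $\cF_1\cN_3$ are $O(R^{-1}(\cK_a+\cU))$, and we call them negligible. For a real radial $g\in\Sigma^{-1/2}$, let $V_g\in\dot H^1$ be the radial function with $\nabla V_g=g\nabla V$. For $c=B$ or $c=\nu_j$ we write
\begin{equation}\label{eq:freeze}
[V,c]\,g=[V_g,c]+Y .
\end{equation}
The kernel of $Y$ is that of $c$ multiplied by
$$\int_0^1z\cdot\nabla V(y+tz)\,\big(g(y)-g(y+tz)\big)\,dt,\qquad z=x-y,$$
and $|g(y)-g(y+tz)|\leq C|z|\jp z^2\lambda(y+tz)^{-3/2}$. By \eqref{eq:kernel} and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:Y}
\|Y\lambda^{1/2}\|_2+\big\|Y\lambda^{1/2}|p|^{-1}\big\|_2\leq C\cF_2 .
\end{equation}

\emph{The scalar part.} By \eqref{eq:Rscalar}, $\cR[a''I]$ equals $\tr(i[V,B]a''Q)$ up to a negligible term. We use \eqref{eq:freeze} with $c=B$ and $g=a''w^{-1/2}$. This function belongs to $\Sigma^{-1/2}$ and satisfies $|g|\leq\frac12\lambda^{-1/2}$, so that $\|\nabla V_g\|_{L^2}\leq\cF_1/2$. The term $\tr(Yw^{1/2}Q)$ is negligible by \eqref{eq:Y} and \eqref{eq:N2}, because $\lambda^{-1/2}w^{1/2}\in\Sigma^{-1}$. By \eqref{eq:B} and \eqref{eq:w},
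$$\big|\tr([V_g,B]\,w^{1/2}Q)\big|\leq\Big(\frac1\pi+\frac CR\Big)\cF_1\sqrt{\cK_a}.$$

\emph{The transverse part.} By \eqref{eq:hperp}, the second sum in \eqref{eq:R} vanishes for $h^\perp$. In the first sum we use \eqref{eq:freeze} with $c=\nu_j$ and $g=\lambda^{-1/2}$, for which $\|\nabla V_g\|_{L^2}=\cF_1$. The terms $\tr(Y\lambda^{1/2}(h^\perp p)_jQ)$ are negligible by \eqref{eq:Y} and \eqref{eq:N}. We are left with
$$\sum_j\tr\Big(i[V_g,\nu_j]\Phi^{-1}\cdot\Phi\lambda^{1/2}(h^\perp p)_jQ\Big).$$
We have $[\Phi,\lambda^{1/2}h^\perp]\in\Psi^{-3/2,N/2-2}$, and $\lambda(h^\perp)^2\leq h$ by \eqref{eq:hperp}. Hence \eqref{eq:N} gives
$$\big\|\Phi\lambda^{1/2}h^\perp pQ\big\|_2\leq\big\|\lambda^{1/2}h^\perp p\Phi Q\big\|_2+C\cN_3\leq\sqrt{\cK_a}+C\cN_3 .$$
By \eqref{eq:nu} and Schwarz's inequality in $j$, the sum is at most $\frac{\sqrt{3L}}{\sqrt2\,\pi}\cF_1\sqrt{\cK_a}$, up to a negligible term.

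Altogether,
$$|\cR[h]|\leq\frac{2+\sqrt{6L}}{2\pi}\,\cF_1\sqrt{\cK_a}+\frac CR(\cK_a+\cU).$$
Since $\cF_1\sqrt{\cK_a}\leq2\sqrt{\pi\alpha}\,(\cK_a+\cU)$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We have $\cN_2^2+\cF_2^2\leq CR^{-1}(\cK_a+\cU)$. Under our assumption on $\alpha$, Lemma \ref{lem:rad} and Proposition \ref{prop} with $s=1$ show that, for a fixed and large enough $R$,
$$\int_0^T(\cK_a+\cU)\,dt\leq C\,\E(Q_I)\qquad\text{for all }T\geq R .$$
The same bound holds for every time translate of the solution, and hence for the integral over $\R$. Together with \eqref{eq:N2} for $s=3/2$, this proves \eqref{eq:Mor}.

Let $\varphi,\psi\in C_c^\infty(\R^3,\C^4)$. The function $t\mapsto\langle\varphi,Q(t)\psi\rangle$ is square integrable, because $\|\mathbf 1_rQ\|_2\leq C_r\cN_{3/2}$ by \eqref{eq:N}. Its derivative is bounded, by the equation. So it tends to zero as $t\to\pm\infty$. Since $\jp p^2Q(t)$ is bounded in $\gS_2$, it converges weakly to $0$ in this space. The same is true of $\jp p^2Q(t)^2$, because $Q^2=SQ_\rd$ is linear in $Q$. Consequently $\rho_{Q(t)}$ and $\rho_{Q(t)^2}$ converge weakly to $0$ in $L^2$. So does $\nabla V(t)$, since any of its weak limit points is an $L^2$ vector field with vanishing curl and divergence.

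These three functions are bounded in $H^2$. Indeed, let $X=Q$ or $X=Q^2$, and let $m=\jp k+|\xi|$. As $X$ is self-adjoint,
$$\iint m^N\big|\widehat X(\xi+k/2,\xi-k/2)\big|^2\,d\xi\,dk\leq C\|\omega^{1/2}X\|_2^2\leq C\,\E(Q_I).$$
We also have $\int m^{-N}d\xi\leq C\jp k^{-4}$ and
$$\widehat{\rho_X}(k)=(2\pi)^{-3/2}\int\Tr\widehat X(\xi+k/2,\xi-k/2)\,d\xi .$$
Schwarz's inequality bounds $\rho_X$ in $H^2$. The bound on $\nabla V$ follows from $-\Delta V=4\pi\alpha\rho_Q$ and the conservation of energy.

By Rellich's theorem, $\rho_Q$, $\rho_{Q^2}$ and $\nabla V$ tend to zero uniformly on compact sets. Their moduli are radial, so Strauss' inequality $|x||u(x)|\leq C\|u\|_{H^1}$ \cite{Str} makes the convergence uniform on $\R^3$. Finally, $\|V\|_{L^\infty}\leq C\|V\|_{L^6}^{2/3}\|\nabla V\|_{L^\infty}^{1/3}$, and \eqref{eq:conv} is proved.
\end{proof}

\end{document}
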